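\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\textsf{Ord}}
\newcommand{\nat}{\textsf{Nat}}
\newcommand{\atrs}{\textsf{ATR}_0^{\textsf{set}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\res}{{\restriction}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title{Patterns of resemblance and leftmost paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anton Freund has shown that Carlson's patterns of resemblance, when relativized to normal dilators, characterize the existence of admissible sets and hence $\Pi^1_1$-comprehension. His proof rests on an earlier theorem about Bachmann-Howard fixed points, which is established by an ordinal analysis of Kripke-Platek set theory. We give a short proof of the same equivalence, over the same base theory, that needs neither this theorem nor any proof theory. The main step turns a tree without a leftmost path into a normal dilator, and then uses $\Sigma_1$-elementarity to embed the Kleene-Brouwer order of the tree into an ordinal.
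\end{abstract}

\maketitle

\section{Introduction}

T.~Carlson's patterns of resemblance~\cite{carlson} arise from a relation that occurs in its own definition: one has $\alpha\leq_1\beta$ if the ordinal $\alpha$ is a $\Sigma_1$-elementary substructure of~$\beta$, in a language with symbols for $\leq$ and for $\leq_1$ itself. The language can be enlarged by means of a normal dilator~$D$. Such a dilator gives each ordinal a unique representation
\begin{equation*}
\gamma\simeq(\sigma;\gamma_0,\dots,\gamma_{n-1})_D
\end{equation*}
by a constructor $\sigma$ and ordinal arguments $\gamma_0<\dots<\gamma_{n-1}$. Adding one relation symbol per constructor leads to a relation $\leq_1^D$ (see Section~\ref{sect:patterns} for the definitions). In answer to Question~27 of A.~Montalb\'an~\cite{montalban}, A.~Freund proved the following.

\begin{theorem}[{\cite[Theorem~1.1]{freund-patterns}}]\label{thm:main}
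Over $\atrs$, these two statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item each normal dilator $D$ admits an ordinal $\Omega$ with $\Omega\leq_1^D D(\Omega+1)$,
\item each set is an element of an admissible set.
\end{enumerate}
\end{theorem}

Here $\atrs$ is S.~Simpson's set theory for arithmetical transfinite recursion~\cite[Section~VII.3]{simpson}, with the axiom of countability. It proves that (ii) is equivalent to $\Pi^1_1$-comprehension (see \cite[Section~7]{jaeger} and \cite[Section~1.4]{freund-thesis}). The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

The difficult implication leads from (i) to~(ii). In~\cite{freund-patterns} it is shown that (i) supplies a Bachmann-Howard fixed point for every dilator. Statement~(ii) then follows by the main theorem of the 65-page paper~\cite{freund-equivalence}. That paper, following a suggestion of M.~Rathjen, sets up a proof search over a functorial version of the constructible hierarchy, and treats the resulting infinite derivations by cut elimination and collapsing. A later characterization of $\Pi^1_1$-comprehension by J.~Aguilera, Freund and A.~Weiermann~\cite{afw} is reduced to the same theorem. We know of no earlier proof of (i)$\Rightarrow$(ii) that avoids this ordinal analysis.

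Our argument keeps the idea that a failed search yields a dilator, but it searches for a simpler object. Suppose that a tree $T\subseteq\omega^{<\omega}$ has a path but no leftmost one. We search for a path together with an ordinal ranking of the nodes to its left. Since a successful search would produce a leftmost path, the finite attempts are well ordered, and they form a normal dilator~$D$. It has one constructor $\sigma_t$ for each node $t\in T$. The arguments of $\sigma_t$ are the ranks of a finite set $\Lambda(t)$ of shorter nodes to the left of~$t$, followed by a bound on these ranks. Statement~(i) allows us to define
\begin{equation*}
\vartheta(t):=\min\{\delta\mid\delta\leq_1^D(\sigma_t;\vartheta[\Lambda(t)],\delta)_D\}
\end{equation*}
by recursion along an enumeration of~$T$. A finite induction shows that $\vartheta$ preserves the Kleene-Brouwer order on all of~$T$, which is absurd because $T$ has a path. This is worked out in Section~\ref{sect:leftmost}. The existence of leftmost paths is equivalent to $\Pi^1_1$-comprehension, by a result of A.~Marcone~\cite{marcone}, so that we could now obtain~(ii) from the literature. To make the whole argument visible, we instead give a direct derivation by classical methods in Section~\ref{sect:admissible}.

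For the implication from (ii) to~(i) we follow Freund in taking $\Omega$ to be the height of an admissible set. His verification distinguishes base, successor and limit cases and develops intersections and diagonal intersections of definable clubs. In Section~\ref{sect:elementarity} we replace this by one closure argument. Both implications use $\leq_1^D$ through a single criterion, which is Proposition~\ref{prop:criterion}.

Several ingredients are taken from earlier work. The classes $C(p)$ below, and the use of their minima as collapsing values, come from~\cite{freund-patterns}. The two halves of Proposition~\ref{prop:criterion} adapt the proofs of Theorem~3.7 and Proposition~4.2 of that paper, the second of which goes back to G.~Wilken~\cite[Lemma~3.11]{wilken}. Our closure argument is modelled on the construction of a collapse in~\cite[Section~2]{freund-equivalence}. Obtaining dilators from Kleene-Brouwer orders of search trees is a standard method in J.-Y.~Girard's $\Pi^1_2$-logic~\cite{girard}. A weakened leftmost path principle of H.~Towsner~\cite{towsner} has been linked to a relativized Bachmann-Howard ordinal in~\cite{freund-fraisse}, by way of an existing ordinal analysis. What we believe to be new is the dilator of Section~\ref{sect:leftmost} together with the embedding~$\vartheta$.

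\section{Normal dilators and $\Sigma_1$-elementarity}\label{sect:patterns}

This section fixes the definitions, which are those of~\cite{freund-patterns}, and proves our criterion for~$\leq_1^D$.

We argue in $\atrs$ throughout. This theory provides the primitive recursive set functions of~\cite{jensen-karp} (we always allow $\omega$ as a parameter), with separation and induction for primitive recursive properties. Satisfaction in a set-sized structure is such a property. Axiom beta provides the transitive collapse of any well-founded relation. All sets are countable, so a linear order is well founded precisely if it has no infinite descending sequence. An admissible set is a transitive model of Kripke-Platek set theory. We require it to contain~$\omega$, which does not affect statement~(ii).

Let $\ord$ be the category whose objects are the ordinals and whose morphisms are the strictly increasing maps, and let $\nat$ be its restriction to finite ordinals.

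\begin{definition}
A \emph{pre-dilator} is a functor $D:\nat\to\ord$ with sets $\supp_n(\sigma)\subseteq n$ for $\sigma\in D(n)$, such that all morphisms $f:m\to n$ satisfy
\begin{gather*}
\supp_n(D(f)(\tau))=f[\supp_m(\tau)]\quad\text{for }\tau\in D(m),\\
\supp_n(\sigma)\subseteq\rng(f)\ \Rightarrow\ \sigma\in\rng(D(f))\quad\text{for }\sigma\in D(n).
\end{gather*}
A \emph{normal} pre-dilator comes with morphisms $\mu_n:n\to D(n)$, natural in~$n$, such that $\sigma<\mu_n(k)$ is equivalent to $\supp_n(\sigma)\subseteq k$, for all $k<n$ and $\sigma\in D(n)$.
\end{definition}

The trace $\tr(D)$ consists of the pairs $(\sigma,n)$ with $\sigma\in D(n)$ and $\supp_n(\sigma)=n$. A \emph{term} is an expression $(\sigma;\gamma_0,\dots,\gamma_{n-1})_D$ with $(\sigma,n)\in\tr(D)$ and with ordinals $\gamma_0<\dots<\gamma_{n-1}$, its \emph{arguments}. To compare it with a term $(\tau;\delta_0,\dots,\delta_{m-1})_D$, list the $N$ distinct ordinals among the $\gamma_i$ and $\delta_j$ in increasing order. Let $e:n\to N$ and $e':m\to N$ give the positions of the $\gamma_i$ and the $\delta_j$ in this list. The first term is the smaller one if $D(e)(\sigma)<D(e')(\tau)$. Thus a comparison depends only on the constructors and on the relative order of the arguments.

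The terms with arguments below $\alpha$ form a linear order $\overline D(\alpha)$, which is primitive recursive in $D$ and~$\alpha$ (see~\cite[Section~2]{freund-computable}). In~\cite{freund-patterns} these terms carry $\alpha$ as a further entry, which plays no role in comparisons. One calls $D$ a \emph{dilator} if all the orders $\overline D(\alpha)$ are well founded. In that case, axiom beta yields ordinals $D(\alpha)$ and isomorphisms $\eta_\alpha:D(\alpha)\to\overline D(\alpha)$. For the rest of this section, $D$ is a normal dilator.

\begin{lemma}\label{lem:representations}
The union of the maps $\eta_\alpha$ is an order isomorphism between the ordinals and the terms. We write $\gamma\simeq(\sigma;\gamma_0,\dots,\gamma_{n-1})_D$ if it sends $\gamma$ to the given term, which is called the representation of~$\gamma$. For all $\alpha$ and $\gamma$,
\begin{enumerate}[label=(\alph*)]
\item we have $\gamma<D(\alpha)$ precisely if all arguments in the representation of $\gamma$ are below~$\alpha$,
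\item we have $\alpha\leq D(\alpha)\simeq(\mu_1(0);\alpha)_D$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\mu_1(0)<\mu_1(0)$ fails, the support of $\mu_1(0)$ is non-empty, so $(\mu_1(0);\alpha)_D$ is a term. Compare $(\sigma;\gamma_0,\dots,\gamma_{n-1})_D$ with it, using $e$ and $e'$ as above. Naturality gives $\supp_N(D(e)(\sigma))=\rng(e)$ and $D(e')(\mu_1(0))=\mu_N(e'(0))$. By normality, our term is below $(\mu_1(0);\alpha)_D$ precisely if $\rng(e)\subseteq e'(0)$, that is, if all $\gamma_i$ are below~$\alpha$. For $\alpha<\beta$, the order $\overline D(\alpha)$ is therefore the initial segment of $\overline D(\beta)$ below $(\mu_1(0);\alpha)_D$. Hence $\eta_\beta$ extends $\eta_\alpha$ and sends $D(\alpha)$ to this term. Finally, $\xi\mapsto(\mu_1(0);\xi)_D$ embeds $\alpha$ into $\overline D(\alpha)$. So $\alpha\leq D(\alpha)$, and every ordinal lies in the domain of some~$\eta_\alpha$.
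\end{proof}

The language $\mathcal L_D$ has the binary relation symbols $\leq$ and $\leq_1^D$ and, for each $(\sigma,n)\in\tr(D)$, a symbol for the relation $\gamma\simeq(\sigma;\gamma_0,\dots,\gamma_{n-1})_D$ between $\gamma$ and the~$\gamma_i$. Sets of ordinals become $\mathcal L_D$-structures through the following recursion on~$\beta$.

\begin{definition}\label{def:leq1}
We have $\alpha\leq_1^D\beta$ if $\alpha\leq\beta$ and if any finite sets $X\subseteq\alpha$ and $Y\subseteq\beta\setminus\alpha$ admit an $\mathcal L_D$-isomorphism from $X\cup Y$ onto a subset of $\alpha$ that is the identity on~$X$.
\end{definition}

The restriction of $\leq_1^D$ to the ordinals up to and including $D(\alpha)$ is primitive recursive in $D$ and~$\eta_\alpha$. Each of our inductions and recursions that involve $\leq_1^D$ stays below some such bound, so it is available in $\atrs$ with a suitable $\eta_\alpha$ as parameter.

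\begin{lemma}\label{lem:basic}
(a) The relation $\leq_1^D$ is reflexive and transitive. If $\alpha\leq\beta\leq\gamma$ and $\alpha\leq_1^D\gamma$, then $\alpha\leq_1^D\beta$.

(b) If $\alpha<D(\alpha)$ and $\alpha<\beta$, then $\alpha\not\leq_1^D\beta$.
\end{lemma}
\begin{proof}
(a) For transitivity, assume $\alpha\leq_1^D\beta\leq_1^D\gamma$. Copy a given finite subset of $\gamma$ into~$\beta$, fixing its elements below~$\beta$. Then copy the result into~$\alpha$, fixing its elements below~$\alpha$. The other claims are immediate.

(b) The set $X$ of arguments in the representation of $\alpha$ is contained in~$\alpha$. If we had $\alpha\leq_1^D\beta$, then Definition~\ref{def:leq1} with $Y=\{\alpha\}$ would give a smaller ordinal with the same representation.
\end{proof}

We will need to vary the last argument of a term.

\begin{definition}
A \emph{template} is an expression $p=(\sigma;\gamma_0,\dots,\gamma_{n-1},\cdot)$ with $(\sigma,n+1)\in\tr(D)$ and with ordinals $\gamma_0<\dots<\gamma_{n-1}$, its \emph{parameters}. Let $P(\delta)$ be the set of templates whose parameters are below~$\delta$. For $p\in P(\delta)$, the ordinal $p[\delta]$ is given by $p[\delta]\simeq(\sigma;\gamma_0,\dots,\gamma_{n-1},\delta)_D$. We put
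\begin{equation*}
C(p):=\{\rho\in\ord\mid p\in P(\rho)\text{ and }\rho\leq_1^D p[\rho]\}.
\end{equation*}
We say that $\delta$ \emph{reflects} $p$ if each finite $X\subseteq\delta$ admits a $\rho\in C(p)$ with $X\subseteq\rho<\delta$.
\end{definition}

Lemma~\ref{lem:representations} and the way in which terms are compared yield
\begin{gather}
p\mapsto p[\delta]\text{ is a bijection from $P(\delta)$ onto $D(\delta+1)\setminus D(\delta)$},\label{eq:bijection}\\
p[\rho]<q[\rho]\ \Leftrightarrow\ p[\delta]<q[\delta]\qquad\text{for $p,q\in P(\rho)$ and $\rho\leq\delta$}.\label{eq:invariance}
\end{gather}
We come to the criterion that drives both directions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:criterion}
Let $\delta\leq\beta\leq D(\delta+1)$. If $\delta\leq_1^D\beta$, then $\delta$ reflects every $p\in P(\delta)$ with $p[\delta]<\beta$. The converse holds when $D(\delta)=\delta$.
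\end{proposition}
\begin{proof}
Assume $\delta\leq_1^D\beta$ and $p[\delta]<\beta$. Since $\delta\leq D(\delta)\leq p[\delta]$, we get $\delta\leq_1^D p[\delta]$. Enlarge a given finite $X\subseteq\delta$ so that it contains the parameters of~$p$. Let $f$ be the isomorphism that Definition~\ref{def:leq1} provides for $X$ and $Y=\{\delta,p[\delta]\}$. For $\rho:=f(\delta)$ we have $X\subseteq\rho<\delta$ and $\rho\leq_1^D f(p[\delta])=p[\rho]$, as required.

The converse is proved by induction on~$\beta$. We may thus assume $\delta\leq_1^D\gamma$ whenever $\delta\leq\gamma<\beta$. Consider finite sets $X\subseteq\delta$ and $\emptyset\neq Y\subseteq\beta\setminus\delta$. By~(\ref{eq:bijection}) and $D(\delta)=\delta$, the elements of $Y$ can be written as $p_0[\delta]<\dots<p_k[\delta]$. Since $\delta$ reflects~$p_k$, we find a $\rho\in C(p_k)$ with $X\subseteq\rho<\delta$ and $p_0,\dots,p_k\in P(\rho)$ such that
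\begin{equation}\label{eq:choice}
\alpha\leq_1^D\rho\ \Leftrightarrow\ \alpha\leq_1^D\delta\qquad\text{for all }\alpha\in X.
\end{equation}
Indeed, $\Leftarrow$ is automatic. To ensure $\Rightarrow$, note that each failure of $\alpha\leq_1^D\delta$ is witnessed by finitely many ordinals below~$\delta$, and take $\rho$ above these. We also have $D(\rho)=\rho$, since $\rho<D(\rho)\leq p_k[\rho]$ would contradict $\rho\leq_1^D p_k[\rho]$, by Lemma~\ref{lem:basic}(b).

By (\ref{eq:bijection}) and (\ref{eq:invariance}) we get a strictly increasing map $j:D(\rho+1)\to D(\delta+1)$ with
\begin{equation*}
j(\alpha)=\alpha\text{ for }\alpha<\rho\qquad\text{and}\qquad j(p[\rho])=p[\delta]\text{ for }p\in P(\rho).
\end{equation*}
Taking $p=(\mu_1(0);\cdot)$ shows $j(\rho)=\delta$. Also, ordinals below $\rho=D(\rho)$ have their arguments below~$\rho$. So for any $\gamma<D(\rho+1)$, the representation of $j(\gamma)$ results from that of $\gamma$ when we apply $j$ to the arguments. As representations are unique and $j$ is injective, each relation $\gamma\simeq(\sigma;\gamma_0,\dots,\gamma_{n-1})_D$ is preserved by $j$ in both directions.

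Now $j$ maps $Z:=X\cup\{p_0[\rho],\dots,p_k[\rho]\}$ onto $X\cup Y$, and we have $Z\subseteq D(\rho+1)\leq D(\delta)=\delta$. The inverse of $j\res Z$ is the isomorphism demanded by Definition~\ref{def:leq1}, once we know that
\begin{equation*}
\alpha\leq_1^D\gamma\ \Leftrightarrow\ j(\alpha)\leq_1^D j(\gamma)\qquad\text{for $\alpha<\gamma$ in $Z$}.
\end{equation*}
This is trivial for $\gamma<\rho$. Otherwise we have $\rho\leq_1^D\gamma$, because $\gamma\leq p_k[\rho]$, as well as $\delta\leq_1^D j(\gamma)$, by the induction hypothesis. For $\alpha=\rho$, both sides are thus true. For $\alpha<\rho$, Lemma~\ref{lem:basic}(a) shows that they are equivalent to the two sides of~(\ref{eq:choice}). For $\alpha>\rho$ we have $\alpha<D(\rho+1)\leq D(\alpha)$ and $j(\alpha)<D(\delta+1)\leq D(j(\alpha))$, so both sides are false by Lemma~\ref{lem:basic}(b).
\end{proof}

\section{From $\Sigma_1$-elementarity to leftmost paths}\label{sect:leftmost}

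Here we derive the existence of leftmost paths from statement~(i) of Theorem~\ref{thm:main}.

For finite or infinite sequences of ordinals, we say that $s$ is \emph{left of} $t$ if some $k$ in both domains satisfies $s\res k=t\res k$ and $s(k)<t(k)$. The Kleene-Brouwer order is the linear order on finite sequences in which $s\prec t$ holds if $s$ is left of $t$ or properly extends~$t$. We write $|t|$ for the length of~$t$. A tree is a subset of $\omega^{<\omega}$ that is closed under initial segments. A path is an infinite sequence whose finite initial segments lie in the tree, and it is leftmost if no path is left of it.

Until the end of this section, \emph{suppose that $T$ is a tree with a path but without a leftmost path}. We may assume that $\langle0\rangle$ is a leaf of~$T$, by passing to the tree $\{\langle\rangle,\langle0\rangle\}\cup\{\langle1\rangle^\frown t\mid t\in T\}$. Enumerate $T$ without repetitions as $s_0,s_1,\dots$, so that each node comes after its proper initial segments. This ensures $|s_i|\leq i$. For $t\in T$ put
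\begin{equation*}
\Lambda(t):=\{s_i\mid i<|t|\text{ and }s_i\prec t\}.
\end{equation*}
From $|s_i|\leq i$ we get
\begin{equation}\label{eq:local}
s_i\in\Lambda(t)\ \Leftrightarrow\ \text{$s_i$ is left of $t\res i$}\qquad\text{for }i<|t|.
\end{equation}
The following order consists of the finite attempts mentioned in the introduction. Its component $\delta$ secures normality, as in the construction $\Sigma D$ of~\cite[Section~3]{freund-patterns}.

\begin{definition}
For an ordinal $\alpha$, let $E(\alpha)$ be the set of triples $(\delta,t,r)$ with $\delta<\alpha$ and $t\in T$ such that $r:(\Lambda(t),\prec)\to\delta$ is strictly increasing. The \emph{code} of such a triple, for $n=|t|$, is the sequence
\begin{equation*}
\langle\delta,r_0,t(0),\dots,r_{n-1},t(n-1)\rangle\quad\text{with}\quad
r_i:=\begin{cases}r(s_i)&\text{if }s_i\in\Lambda(t),\\0&\text{otherwise}.\end{cases}
\end{equation*}
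A triple is determined by its code, and we order $E(\alpha)$ by comparing codes under~$\prec$. For a morphism $f:\alpha\to\beta$ we put $E(f)(\delta,t,r):=(f(\delta),t,f\circ r)$.
\end{definition}

\begin{lemma}\label{lem:E}
(a) Each map $E(f):E(\alpha)\to E(\beta)$ is an order embedding.

(b) Let $(\delta,s,r)$ and $(\delta,t,r')$ be elements of $E(\alpha)$ such that $r$ and $r'$ agree on $\Lambda(s)\cap\Lambda(t)$. If $s\prec t$, then $(\delta,s,r)<(\delta,t,r')$.

(c) Each order $E(\alpha)$ is well founded.
\end{lemma}
\begin{proof}
Call the entry $r_i$ of a code \emph{genuine} if $s_i\in\Lambda(t)$. Suppose that two codes have an entry in this position and agree before it. By~(\ref{eq:local}), either both entries are genuine or neither is.

(a) The map $E(f)$ applies $f$ to the first entry and the genuine entries of a code, and it leaves the others alone. By the preceding observation, it preserves common initial segments of two codes, as well as the inequality at their first difference.

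(b) By the same observation, the two codes cannot have their first difference at entries $r_i$ and~$r_i'$. Hence they compare in the same way as $s$ and~$t$.

(c) Suppose that $c_0\succ c_1\succ\dots$ are codes of elements of~$E(\alpha)$. If almost all $c_n$ extend some sequence of length~$k$, then almost all extend it properly. The entries $c_n(k)$ are then eventually non-increasing, and so eventually constant. Thus the $c_n$ converge to an infinite sequence
\begin{equation*}
\langle\delta,a_0,f(0),a_1,f(1),\dots\rangle,
\end{equation*}
in the sense that each of its finite initial segments is extended by almost all~$c_n$. In particular, $f$ is a path of~$T$. Consider nodes $s_i\prec s_j$ that are left of~$f$. If $(\delta,t,r)$ has code $c_n$ for large~$n$, then both nodes lie in $\Lambda(t)$, by~(\ref{eq:local}), and we get $a_i=r(s_i)<r(s_j)=a_j$. By our assumption on~$T$, some path $g$ is left of~$f$. For large~$k$, the nodes $g\res k\succ g\res(k+1)\succ\dots$ are all left of~$f$. The corresponding $a_i$ form an infinite descending sequence of ordinals, which is impossible.
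\end{proof}

Next, we check that $E$ yields a normal dilator in the official sense.

\begin{lemma}\label{lem:D}
There are a normal dilator $D$ and constructors $\sigma_t$ for $t\in T$ such that each order $E(\alpha)$ is isomorphic to $\overline D(\alpha)$ via
\begin{equation*}
(\delta,t,r)\mapsto(\sigma_t;\rng(r),\delta)_D,
\end{equation*}
where $\rng(r)$ is listed in increasing order.
\end{lemma}
\begin{proof}
Put $\supp_\alpha(\delta,t,r):=\rng(r)\cup\{\delta\}$ and $\mu_\alpha(\delta):=(\delta,\langle0\rangle,\emptyset)$, noting that $\Lambda(\langle0\rangle)$ is empty because $s_0=\langle\rangle$. Both maps are natural. If the support of $(\delta,t,r)$ is contained in $\rng(f)$, then the triple is the image of $(f^{-1}(\delta),t,f^{-1}\circ r)$ under~$E(f)$. As $\langle0\rangle$ is a leaf, the code $\langle\delta,0,0\rangle$ of $\mu_\alpha(\delta)$ is the least one that begins with~$\delta$. So a triple is below $\mu_\alpha(\delta)$ precisely if its first component is below~$\delta$, that is, if its support is contained in~$\delta$.

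The orders $E(n)$ are initial segments of the well order $E(\omega)$, which we identify with an ordinal by axiom beta. The restriction of $E$ to $\nat$ is then a normal pre-dilator~$D$. For each $t\in T$, its trace has exactly one element with node~$t$. This is $(\sigma_t,n+1)$, where $n$ is the size of $\Lambda(t)$ and $\sigma_t=(n,t,r)$ for the isomorphism $r:\Lambda(t)\to n$. The map in the lemma is therefore bijective. Given two triples in~$E(\alpha)$, let $f:N\to\alpha$ enumerate the union of their supports. By definition, the associated terms compare as the preimages of the triples under $E(f)$ do. So the map preserves the order by Lemma~\ref{lem:E}(a), and $D$ is a dilator by Lemma~\ref{lem:E}(c).
\end{proof}

The next proof is the one that takes the place of the ordinal analysis.

\begin{theorem}\label{thm:no-Omega}
For the normal dilator $D$ of Lemma~\ref{lem:D}, no ordinal $\Omega$ satisfies $\Omega\leq_1^D D(\Omega+1)$.
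\end{theorem}
\begin{proof}
Suppose that $\Omega$ is such an ordinal. By Proposition~\ref{prop:criterion}, we have $C(p)\cap\Omega\neq\emptyset$ for all $p\in P(\Omega)$. We construct a strictly increasing map $\vartheta:(T,\prec)\to\Omega$, which contradicts the fact that $T$ has a path. It is given by
\begin{equation*}
\vartheta(t):=\min C(p_t)\qquad\text{for}\qquad p_t:=(\sigma_t;\vartheta[\Lambda(t)],\cdot).
\end{equation*}
More precisely, assume that $\vartheta$ has been defined in this way on $T_n:=\{s_i\mid i<n\}$ and is strictly increasing there. Each $t\in T_{n+1}$ has length at most~$n$, so that $\Lambda(t)\subseteq T_n$. Hence $\vartheta\res\Lambda(t)$ is defined and strictly increasing, and $p_t$ is a template in~$P(\Omega)$. In particular, $\vartheta(s_n)<\Omega$ is defined.

To see that $\vartheta$ is strictly increasing on $T_{n+1}$, fix $t\in T_{n+1}$ and put $\delta:=\vartheta(t)$. From $\delta\in C(p_t)$ we get $\vartheta[\Lambda(t)]\subseteq\delta$ and $\delta\leq_1^D p_t[\delta]$. We prove $\vartheta(s)<\delta$ for all $s\prec t$ in~$T_{n+1}$, by induction on $s$ along the finite order $(T_{n+1},\prec)$. The elements of $\Lambda(s)$ precede~$s$, so the induction hypothesis gives $\vartheta[\Lambda(s)]\subseteq\delta$. By Lemma~\ref{lem:E}(b) we have
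\begin{equation*}
(\delta,s,\vartheta\res\Lambda(s))<(\delta,t,\vartheta\res\Lambda(t))\quad\text{in }E(\delta+1).
\end{equation*}
By Lemma~\ref{lem:D}, this says $p_s[\delta]<p_t[\delta]$. Proposition~\ref{prop:criterion} with $\beta=p_t[\delta]$ now shows that $\delta$ reflects~$p_s$. Therefore $\vartheta(s)=\min C(p_s)<\delta$.
\end{proof}

\begin{remark}
The argument also applies to Bachmann-Howard fixed points. Let $F(\alpha)$ consist of the pairs $(t,r)$ with $(\alpha,t,r)\in E(\alpha+1)$, with the inherited order and with support~$\rng(r)$. This is a dilator by Lemma~\ref{lem:E}. A Bachmann-Howard collapse $\theta:F(\Omega)\to\Omega$ satisfies $\theta(x)<\theta(y)$ whenever $x<y$ and $\supp_\Omega(x)\subseteq\theta(y)$. If one existed, the induction above would show that $\vartheta(t):=\theta(t,\vartheta\res\Lambda(t))$ embeds $(T,\prec)$ into~$\Omega$. With the next section, this reproves the difficult direction of the main theorem of~\cite{freund-equivalence}.
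\end{remark}

\section{From leftmost paths to admissible sets}\label{sect:admissible}

The result of this section is known, as explained in the introduction. Our proof combines two classical devices, namely pseudo-hierarchies~\cite[Section~V.4]{simpson} and the truncation of a model to its well-founded part (cf.~\cite[Section~II.8]{barwise}). It uses the following textbook fact~\cite[Theorem~V.1.9]{simpson}: for any $\Sigma^1_1$-formula $\varphi(X)$, possibly with parameters, $\textsf{ACA}_0$ proves that $\varphi$ does not define the class of well orders on subsets of~$\omega$.

\begin{proposition}\label{prop:admissible}
If every tree with a path has a leftmost path, then every set is an element of an admissible set.
\end{proposition}
\begin{proof}
Let $u$ be a transitive set that has $\omega$ and the given set as elements. We consider structures $(M,\varepsilon,H)$ in which $\varepsilon$ is an extensional binary relation on $M$ that linearly orders the set $H\subseteq M$ of \emph{levels}. Write $\hat a:=\{b\in M\mid b\eps a\}$. Such a structure is a \emph{hierarchy} if the following hold, where definitions may use parameters:
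\begin{enumerate}[label=(H\arabic*)]
\item We have $u\cup\{u\}\subseteq M$ and $\hat a=a$ for $a\in u\cup\{u\}$, and $u$ is the least level.
\item If $a\eps h\in H$, then $\hat a\subseteq\hat h$. If also $h\neq u$, then $\hat a\subseteq\hat g$ for some level $g\eps h$.
\item If $g\eps h$ are levels, each set definable in $(\hat g,\varepsilon)$ equals $\hat a$ for some $a\eps h$.
\item Each non-empty set of levels that is definable in $(M,\varepsilon,H)$ has a minimum.
\end{enumerate}
The stages $L_\alpha(u)$ of the constructible hierarchy over $L_0(u)=u$ are primitive recursive in $\alpha$ and~$u$. For $\alpha>0$, the structure $(L_\alpha(u),\in,\{L_\beta(u)\mid\beta<\alpha\})$ is a hierarchy whose levels have order type~$\alpha$. By axiom beta, any well order $X$ on a subset of $\omega$ thus has the property ``$X$ is a linear order that embeds into the levels of some hierarchy''. By countability, this property is $\Sigma^1_1$ in a code for $(u\cup\{u\},\in)$. Indeed, it asserts that there is a structure on~$\omega$, with a satisfaction relation and with embeddings of $u\cup\{u\}$ and~$X$, that meets arithmetical conditions. By the quoted fact, some ill-founded order has the property too. So we can fix a hierarchy in which $H$ is ill founded.

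Enumerate $H$ as $h_0,h_1,\dots$, and consider the tree of all $t\in\omega^{<\omega}$ for which $h_{t(0)},h_{t(1)},\dots$ is strictly descending. Let $f$ be its leftmost path, and put
\begin{equation*}
I:=\{h\in H\mid h\eps h_{f(n)}\text{ for all }n\}.
\end{equation*}
This initial segment of $H$ is well founded. For if $h_{e(0)},h_{e(1)},\dots$ were an infinite descending sequence in~$I$, then each $(f\res n)^\frown e$ would be a path. We would get $f(n)\leq e(0)$ for all~$n$, although $f$ is injective. The set $H\setminus I$ is non-empty and has no minimum. Hence $u\in I$, and (H4) gives the following overspill principle:
\begin{equation}\label{eq:overspill}
\text{any definable set of levels that includes $H\setminus I$ meets $I$.}
\end{equation}
Applied to $\{h\in H\mid g\eps h\}$ for $g\in I$, it shows that $I$ has no maximum.

Put $W:=\bigcup_{h\in I}\hat h$, so that $u\cup I\subseteq W$. By (H2), this is an increasing union of sets that are closed under $\varepsilon$-predecessors. Thus $(W,\varepsilon)$ is extensional, and $\Delta_0$-formulas are absolute between $M$, $W$ and the sets~$\hat h$. For $a\in W$, let $\ell(a)$ be the least $h\in I$ with $a\eps h$. If $b\eps a\in W$, then $b\in a\in u$ or $\ell(b)\eps\ell(a)$, by (H1) and~(H2). So $\varepsilon$ is well founded on~$W$, and axiom beta collapses $(W,\varepsilon)$ isomorphically onto a transitive set $\mathbb A\supseteq u$.

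Extensionality and foundation hold in $\mathbb A$ by transitivity, and we have $\omega\in\mathbb A$. We check the other axioms in~$W$. Any finitely many elements of $W$ lie in some $\hat g$ with $g\in I$, and there is an $h\in I$ above~$g$. Hence (H3) yields pairing, union and $\Delta_0$-separation. For $\Delta_0$-collection, assume $W\vDash\forall x\in a\,\exists y\,\psi(x,y)$. Each $h\in H\setminus I$ satisfies $W\subseteq\hat h$ and therefore $M\vDash\forall x\in a\,\exists y\in h\,\psi(x,y)$. By~(\ref{eq:overspill}), the latter holds for some $h\in I\subseteq W$, which is the required bound.
\end{proof}

\section{From admissible sets to $\Sigma_1$-elementarity}\label{sect:elementarity}

It remains to derive (i) from~(ii). Fix a normal dilator $D$ and an admissible set $\mathbb A\ni D$, and put $\Omega:=\mathbb A\cap\ord$. We use that $\mathbb A$ satisfies $\Delta$-separation, $\Sigma$-collection, $\Sigma$-replacement and $\Sigma$-recursion~\cite[Sections~I.4 and~I.6]{barwise}. In particular, $\mathbb A$ is closed under the primitive recursive set functions, and these are $\Sigma$-definable in it.

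\begin{lemma}\label{lem:definable}
For $\alpha<\Omega$ we have $\eta_\alpha\in\mathbb A$ and $D(\alpha)<\Omega$. The map $\alpha\mapsto\eta_\alpha$ is $\Sigma$-definable in~$\mathbb A$, and the relation $\rho\in C(p)$ on $\Omega\times P(\Omega)$ is $\Delta$-definable in~$\mathbb A$.
\end{lemma}
\begin{proof}
The well order $\overline D(\alpha)$ lies in~$\mathbb A$. For each of its initial segments, the isomorphism with an ordinal lies in $\mathbb A$ as well. This follows by an induction along $\overline D(\alpha)$, carried out in the universe, in which limit steps use $\Sigma$-replacement in~$\mathbb A$. So we get $\eta_\alpha\in\mathbb A$ and $D(\alpha)<\Omega$. Saying that $\eta_\alpha$ is an isomorphism from an ordinal onto $\overline D(\alpha)$ gives a $\Sigma$-definition. Finally, $\rho\in C(p)$ is decided by a primitive recursive function of $\rho$, $p$, $D$ and~$\eta_{\rho+1}$.
\end{proof}

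\begin{theorem}\label{thm:Omega}
We have $\Omega\leq_1^D D(\Omega+1)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:representations}, a limit ordinal that is closed under $\alpha\mapsto D(\alpha)$ is a fixed point of this map. Thus $D(\Omega)=\Omega$. By Proposition~\ref{prop:criterion}, it suffices to show that $\Omega$ reflects each $p\in P(\Omega)$. We argue by induction on~$p[\Omega]$.

Given a finite $X\subseteq\Omega$, choose $\xi_0<\Omega$ with $X\subseteq\xi_0$ and $p\in P(\xi_0)$. For $\xi_0\leq\xi<\Omega$, consider
\begin{equation*}
Q(\xi):=\{q\in P(\xi)\mid q[\xi]<p[\xi]\}\in\mathbb A.
\end{equation*}
By (\ref{eq:invariance}) and the induction hypothesis, $\Omega$ reflects each $q\in Q(\xi)$. So $\Sigma$-collection provides a $\zeta<\Omega$ with
\begin{equation*}
D(\xi)<\zeta\qquad\text{and}\qquad C(q)\cap(\zeta\setminus\xi)\neq\emptyset\text{ for all }q\in Q(\xi).
\end{equation*}
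This condition on $\xi$ and $\zeta$ is $\Delta$-definable in~$\mathbb A$, by Lemma~\ref{lem:definable}. The least such $\zeta$ is thus a $\Sigma$-definable function $h(\xi)$. By $\Sigma$-recursion, the sequence given by $\xi_{n+1}:=h(\xi_n)$ lies in~$\mathbb A$, and we obtain $\delta:=\sup_{n<\omega}\xi_n<\Omega$.

From $\xi_n\leq D(\xi_n)<\xi_{n+1}$ we get $D(\delta)=\delta$. Any $q\in P(\delta)$ with $q[\delta]<p[\delta]$ lies in $Q(\xi_n)$ for all large~$n$, again by~(\ref{eq:invariance}). For these~$n$, the class $C(q)$ meets $\xi_{n+1}\setminus\xi_n$, so that $\delta$ reflects~$q$. Proposition~\ref{prop:criterion} now gives $\delta\leq_1^D p[\delta]$. Hence we have $\delta\in C(p)$ and $X\subseteq\delta<\Omega$, as required.
\end{proof}

We can now assemble the equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~(i). By Lemma~\ref{lem:D} and Theorem~\ref{thm:no-Omega}, a tree with a path but without a leftmost path would yield a normal dilator for which (i) fails. So there is no such tree, and Proposition~\ref{prop:admissible} gives~(ii). Conversely, (ii) places any normal dilator $D$ in an admissible set. By Theorem~\ref{thm:Omega}, the height $\Omega$ of this set satisfies $\Omega\leq_1^D D(\Omega+1)$.
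\end{proof}

\begin{thebibliography}{99}

\bibitem{afw}
Juan P.~Aguilera, Anton Freund and Andreas Weiermann, \emph{Induction on dilators and Bachmann-Howard fixed points}, 2024, arXiv:2412.13051.

\bibitem{barwise}
Jon Barwise, \emph{Admissible sets and structures}, Perspectives in Mathematical Logic, Springer, Berlin, 1975.

\bibitem{carlson}
Timothy Carlson, \emph{Elementary patterns of resemblance}, Annals of Pure and Applied Logic \textbf{108} (2001), 19--77.

\bibitem{freund-thesis}
Anton Freund, \emph{Type-two well-ordering principles, admissible sets, and $\Pi^1_1$-comprehension}, PhD thesis, University of Leeds, 2018.

\bibitem{freund-equivalence}
Anton Freund, \emph{$\Pi^1_1$-comprehension as a well-ordering principle}, Advances in Mathematics \textbf{355} (2019), article no.~106767.

\bibitem{freund-computable}
Anton Freund, \emph{Computable aspects of the Bachmann-Howard principle}, Journal of Mathematical Logic \textbf{20} (2020), article no.~2050006.

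\bibitem{freund-patterns}
Anton Freund, \emph{Patterns of resemblance and Bachmann-Howard fixed points}, 2020, arXiv:2012.10292.

\bibitem{freund-fraisse}
Anton Freund, \emph{Fra\"iss\'e's conjecture, partial impredicativity and well-ordering principles, part~I}, 2024, arXiv:2406.13485.

\bibitem{girard}
Jean-Yves Girard, \emph{$\Pi^1_2$-logic, part 1: Dilators}, Annals of Mathematical Logic \textbf{21} (1981), 75--219.

\bibitem{jaeger}
Gerhard J\"ager, \emph{Theories for admissible sets. A unifying approach to proof theory}, Bibliopolis, Napoli, 1986.

\bibitem{jensen-karp}
Ronald Jensen and Carol Karp, \emph{Primitive recursive set functions}, Axiomatic Set Theory, Proceedings of Symposia in Pure Mathematics, vol.~13, part~1, American Mathematical Society, 1971, pp.~143--176.

\bibitem{marcone}
Alberto Marcone, \emph{On the logical strength of Nash-Williams' theorem on transfinite sequences}, Logic: From Foundations to Applications, Oxford University Press, 1996, pp.~327--351.

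\bibitem{montalban}
Antonio Montalb\'an, \emph{Open questions in reverse mathematics}, Bulletin of Symbolic Logic \textbf{17} (2011), 431--454.

\bibitem{simpson}
Stephen Simpson, \emph{Subsystems of second order arithmetic}, second edition, Perspectives in Logic, Cambridge University Press, 2009.

\bibitem{towsner}
Henry Towsner, \emph{Partial impredicativity in reverse mathematics}, The Journal of Symbolic Logic \textbf{78} (2013), 459--488.

\bibitem{wilken}
Gunnar Wilken, \emph{The Bachmann-Howard structure in terms of $\Sigma_1$-elementarity}, Archive for Mathematical Logic \textbf{45} (2006), 807--829.

\end{thebibliography}

\end{document}
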